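\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\dimH}{\dim_{\rm H}}
\DeclareMathOperator{\dep}{dep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Well approximable sets in missing digit sets]{Dimension of well approximable sets in missing digit sets for independent bases with common primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(b,D)$ be a missing digit set in base $b$, and let $W_t(\psi)$ be the set of numbers that are $\psi$-approximable by rationals with denominators $t^n$. Suppose that $b$ and $t$ are multiplicatively independent and that every prime divisor of $t$ divides $b$. We give an explicit upper bound for the Hausdorff dimension of $W_t(\psi)\cap C(b,D)$, valid for all $D$ and $\psi$, and prove that it is the exact value for large classes of digit sets. For example, when $b=6$, $t=12$ and one digit is missing, we find the dimension at every rate of approximation. It equals the sum of the two dimensions minus one up to an explicit threshold, where a phase transition occurs. The proofs rest on sharp estimates for the number of integers with $k$ restricted digits in a single residue class modulo $B^k$, where $B$ divides $b$.
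\end{abstract}
\maketitle

\section{Introduction}

Mahler \cite{Mahler84} asked how well the irrational points of the Cantor set can be approximated by rationals. One line of work on his question restricts the denominators to the powers of an integer $t\ge2$. For $\psi:\N\to(0,\infty)$, put
\[
W_t(\psi)=\Big\{x\in[0,1]\colon \Big|x-\frac p{t^n}\Big|<\psi(n)\text{ for infinitely many }(p,n)\in\Z\times\N\Big\}
\]
and
\[
\lambda_\psi=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n\log t}.
\]
We always assume $1\le\lambda_\psi<\infty$, so that $\dimH W_t(\psi)=1/\lambda_\psi$. Let $b\ge3$, and let $D\subseteq\{0,\dots,b-1\}$ satisfy $2\le\#D\le b-1$. The missing digit set $C(b,D)$ consists of the numbers $\sum_{j\ge1}d_jb^{-j}$ with all $d_j\in D$. Its dimension is $\gamma=\log\#D/\log b$.

If $b$ and $t$ are multiplicatively dependent and $D$ contains $0$ or $b-1$, then $W_t(\psi)\cap C(b,D)$ has dimension $\gamma/\lambda_\psi$. This follows from the zero-full laws of Levesley, Salp and Velani \cite{LSV} and Li, Li and Wu \cite{LLW}. This article concerns the case where
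\begin{equation}\label{eq:standing}
\log t/\log b\notin\Q\quad\text{and every prime divisor of $t$ divides $b$}.
\end{equation}
For a prime $q\mid b$, let $\alpha(q)=v_q(t)/v_q(b)$, where $v_q$ is the $q$-adic valuation, and put
\[
\alpha_1=\min_{q\mid b}\alpha(q),\qquad \alpha_2=\max_{q\mid b}\alpha(q),\qquad \tau=\frac{\log t}{\log b},\qquad \lambda_0=\frac{\alpha_2}{\tau}.
\]
Under \eqref{eq:standing} we have $0\le\alpha_1<\tau<\alpha_2$.

\begin{thm}[{\cite[Corollary 6.2]{LLW}}]\label{thm:LLW}
If $b$ and $t$ have the same prime divisors and $D$ contains $0$ or $b-1$, then
\[
\frac{\alpha_1}{\tau}\,\frac{\gamma}{\lambda_\psi}\le\dimH\big(W_t(\psi)\cap C(b,D)\big)\le\frac{\alpha_2}{\tau}\,\frac{\gamma}{\lambda_\psi}.
\]
\end{thm}

Li, Li and Wu conjectured that the dimension is the product $\gamma/\lambda_\psi$ when $b$ and $t$ have the same prime divisors, and is $\max\{1/\lambda_\psi+\gamma-1,0\}$ otherwise \cite[Conjectures 6.3 and 6.5]{LLW}. The second prediction extends one of Bugeaud and Durand \cite{BD}.

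The closest work to ours is by Li, Velani and Wang \cite{LVW}. They showed that $\gamma/\lambda_\psi$ is always an upper bound, and they disproved the product conjecture. Let $b_*=\prod_{\alpha(q)=\alpha_1}q^{v_q(b)}$. They proved that the lower bound in Theorem \ref{thm:LLW} is attained if $\psi(n)\le b^{-\lceil\alpha_2n\rceil-1}$ and no digit of $D$ other than $0$ and $b-1$ is congruent to $0$ or $-1$ modulo $b_*$. This condition forces a certain congruence to have only trivial solutions. They left open the problem of counting its solutions in general, even for $b=6$ and $t=12$.

Our first result treats the sets with one missing digit. It includes the range $\lambda_\psi<\lambda_0$, where the approximating rationals need not lie in $C(b,D)$.

\begin{thm}\label{thm:one}
Assume \eqref{eq:standing} and $\#D=b-1$. Suppose that
\begin{equation}\label{eq:cond}
\alpha_1\ge(1-\gamma)\tau\qquad\text{or}\qquad 1-\frac1{\lambda_\psi}\ge(1-\gamma)(\lambda_0-1);
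\end{equation}
the second inequality is automatic when $\lambda_\psi\ge\lambda_0$. Then
\[
\dimH\big(W_t(\psi)\cap C(b,D)\big)=
\begin{cases}
\dfrac1{\lambda_\psi}+\gamma-1,&\text{ if }\lambda_\psi\le\lambda_0,\\[2ex]
\dfrac{1-(1-\gamma)\lambda_0}{\lambda_\psi},&\text{ if }\lambda_\psi\ge\lambda_0.
\end{cases}
\]
\end{thm}

For $(b,t)=(6,12)$, $(6,18)$, $(10,20)$ or $(10,50)$, the first inequality in \eqref{eq:cond} holds, so the dimension is determined for every $\psi$. For dyadic approximation in a decimal set with one missing digit, the theorem applies when $\lambda_\psi\ge1.12$. It shows that \cite[Conjecture 6.5]{LLW} is true in this case for $1.12\le\lambda_\psi\le\log_210$. For larger $\lambda_\psi$ the conjecture is false, and the dimension is $\log_2(9/5)/\lambda_\psi$.

The next result applies to arbitrary digit sets and to small ones.

\begin{thm}\label{thm:few}
Assume \eqref{eq:standing} and $\lambda_\psi\ge\lambda_0$. Then the dimension of $W_t(\psi)\cap C(b,D)$ is strictly less than $\gamma/\lambda_\psi$ for every $D$. If $\#D\le b_*$ and $D$ contains $0$ or $b-1$, then it equals $\alpha_1\gamma/(\tau\lambda_\psi)$. In particular, it is then zero if some prime divisor of $b$ does not divide $t$.
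\end{thm}

Both results are cases of one formula. For $u>0$, define
\[
B(u)=\prod_{q\mid b,\ \alpha(q)<u}q^{v_q(b)},\qquad g(u)=1-\frac{\log B(u)}{\log b}.
\]
The step function $g$ is non-increasing. It equals $1$ on $(0,\alpha_1]$, vanishes beyond $\alpha_2$, and has integral $\tau$. Writing $x^+=\max\{x,0\}$, put
\[
\Delta(\lambda)=\frac1{\lambda\tau}\Big(\int_0^{\lambda\tau}(g(u)+\gamma-1)^+\,du+\int_{\lambda\tau}^\infty g(u)\,du\Big).
\]
We call $D$ \emph{rich modulo $B$} if every residue class modulo $B$ contains a digit of $D$, and at most one class contains exactly one. If there is such a class, then it and its digit are called \emph{exceptional}. Every $D$ is rich modulo $1$ and has no exceptional digit for this modulus. Let $B_D$ be the largest value of $B(u)$ that is less than $\#D$, with $B_D=1$ if there is none.

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}. For every $D$ and $\psi$,
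\[
\dimH\big(W_t(\psi)\cap C(b,D)\big)\le\Delta(\lambda_\psi).
\]
Equality holds in each of the following cases.
\begin{enumerate}
\item[(A)] $\lambda_\psi\ge\lambda_0$, the set $D$ is rich modulo $B_D$, and $0$ or $b-1$ is a non-exceptional digit of $D$.
\item[(B)] $\lambda_\psi<\lambda_0$, the set $D$ is rich modulo $B(\alpha_2)$, and \eqref{eq:cond} holds.
\end{enumerate}
\end{thm}

The main work lies in the following counting theorem. A divisor $B$ of $b$ is \emph{unitary} if $\gcd(B,b/B)=1$. For such $B$, let
\[
Z_k(z)=\#\Big\{(a_0,\dots,a_{k-1})\in D^k\colon \sum_{i<k}a_ib^i\equiv z\pmod{B^k}\Big\}.
\]
The mean of $Z_k$ over all residue classes is $(\#D/B)^k$.

\begin{thm}\label{thm:count}
Let $B$ be a unitary divisor of $b$. The following estimates hold uniformly in $z$ as $k\to\infty$.
\begin{enumerate}
\item[(i)] For every $D$, we have $Z_k(z)\le\max\{1,\#D/B\}^k\exp(o(k))$.
\item[(ii)] If $D$ is rich modulo $B$ and $z$ is not in an exceptional class, then $Z_k(z)=(\#D/B)^{k+o(k)}$.
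\end{enumerate}
\end{thm}

\begin{remarks}
(i) Suppose that $\#D=b-1$. Since $2\le B(\alpha_2)\le b/2$, the set $D$ is rich modulo $B_D=B(\alpha_2)$. The missing digit affects the class of at most one of $0$ and $b-1$, and $g>1-\gamma$ on $(0,\alpha_2]$. So Theorem \ref{thm:one} follows from Theorem \ref{thm:main}.

(ii) We have $(g+\gamma-1)^+\le\gamma g$, with strict inequality on $(\alpha_1,\alpha_2]$. If $\#D\le b_*$, then $B_D=1$ and $(g+\gamma-1)^+$ vanishes beyond $\alpha_1$. This gives Theorem \ref{thm:few}.

(iii) Theorem \ref{thm:count}(i) is an analogue, over a product of $q$-adic fields, of Shmerkin's Frostman estimate for real self-similar measures \cite{Shmerkin}. We derive it from Proposition \ref{prop:erg}, whose real analogue is due to Jordan and Rapaport \cite{JR}. The proof adapts Hochman's method of entropy growth under convolution \cite{Hochman}. The passage from a large fibre to an invariant measure follows the approach of Wu \cite{Wu} and Austin \cite{Austin} to Furstenberg's intersection conjecture. Part (ii) is a lower bound in a prescribed fibre and needs two further arguments.

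(iv) The method needs $b$ and $t$ to have a common prime divisor. It does not settle the conjecture of Bugeaud and Durand for $b=3$ and $t=2$.
\end{remarks}

Section \ref{sec:pre} fixes notation and collects some tools. Section \ref{sec:erg} proves an entropy formula for stationary digit sequences, from which Theorem \ref{thm:count} is deduced in Section \ref{sec:count}. Section \ref{sec:rat} counts the rationals near $C(b,D)$ and describes their distribution. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Section \ref{sec:further} lists the cases that remain.

\section{Preliminaries}\label{sec:pre}

\subsection{Residues and paths}
Let $B$ be a unitary divisor of $b$. Put $\Z_B=\prod_{q\mid B}\Z_q$ and $\Q_B=\prod_{q\mid B}\Q_q$. Then $b^k\Z_B=B^k\Z_B$, and we write $\cl x_k$ for the class of $x\in\Q_B$ modulo this subgroup.

From a point $z\in\Z_B$ we may take a \emph{step} to $(z-a)/b\in\Z_B$ for each $a\in D$ with $a\equiv z\pmod B$. Thus $Z_k(z)$ is the number of paths of $k$ steps from $z$. If $B>1$, fix an integer $\kappa$ with $B^\kappa\ge b$. Distinct words of length $k$ represent distinct integers in $[0,b^k)$, so
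\begin{equation}\label{eq:sep}
\text{the paths of $k$ steps from $z$ end in distinct classes modulo $B^{\kappa k}$.}
\end{equation}

To \emph{pass to base $b^l$} means to replace $(b,B,D)$ by $(b^l,B^l,D_l)$, where $D_l=\{\sum_{i<l}a_ib^i\colon a_i\in D\}$. One new step consists of $l$ old steps.

\subsection{Entropy}
We use the standard properties of Shannon entropy $H$, mutual information $I$ and entropy rates; see \cite{Down}. Let $(a_i,y_i)_{i\in\Z}$ be a stationary process with finitely many values, where $a_i\in\{0,\dots,b-1\}$. Let $T$ be the shift, and let $\cA$ be the $\sigma$-algebra generated by all the $y_i$. When no $y_i$ are mentioned, $\cA$ is trivial. Put $S=\sum_{i\ge0}a_ib^i\in\Z_B$ and
\begin{gather*}
h=\lim_{n\to\infty}\frac1nH(a_{[0,n)}\mid\cA),\qquad
f=\lim_{n\to\infty}\frac1nH(a_{[0,n)}\mid\cl S_n,\cA),\\
e=h-f=\lim_{n\to\infty}\frac1nH(\cl S_n\mid\cA)\le\log B.
\end{gather*}
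The limit $f$ exists by subadditivity, because $\cl S_{n+r}$ and $a_{[0,n)}$ determine $\cl{S\circ T^n}_r$.

Let $\cF_k$ be generated by $\cA$ and the $a_i$ with $i<k$. Since $H(a_{[0,n)}\mid\cF_0)=nh$, we have
\begin{equation}\label{eq:past}
I(a_{[0,n)};\cF_0\mid\cA)=o(n),\qquad H(\cl S_n\mid\cF_0)=ne+o(n).
\end{equation}

When $\cA$ is trivial, each of $h$, $e$ and $f$ is the average of its values on the ergodic components. This is standard for $h$. By concavity, $e$ and $f$ are at least their averages, and $e+f=h$ forces equality.

Suppose that for infinitely many $n$ we are given a random sequence $(a^{(n)}_i)_{i\ge0}$ over a fixed finite alphabet; finite words are extended arbitrarily. Shift the $n$-th sequence by a uniformly random $k\in[0,n)$. Along a subsequence, the finite-dimensional distributions converge to those of a two-sided stationary process, which we call a \emph{limit process}.

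\begin{lem}\label{lem:local}
Suppose that the $a_i^{(n)}$ are digits, and that along the subsequence defining a limit process we have $H(a^{(n)}_{[0,n)}\mid\cl{S^{(n)}}_n)\ge n\sigma-o(n)$. Then the limit process has $f\ge\sigma$.
\end{lem}

\begin{proof}
Fix $r$ and omit the superscripts. Apply the chain rule to consecutive blocks of length $r$, and average over the $r$ ways of aligning them. This gives
\[
H(a_{[0,n)}\mid\cl S_n)\le\frac1r\sum_{k=0}^{n-r}H\big(a_{[k,k+r)}\mid\cl{S\circ T^k}_r\big)+2r\log b.
\]
Each summand is the same concave, continuous function of the law of $a_{[k,k+r)}$. Hence the limit process satisfies $H(a_{[0,r)}\mid\cl S_r)\ge r\sigma$.
\end{proof}

\subsection{A lower bound for Hausdorff dimension}
The following criterion is of the type used for sets with large intersections \cite{Falconer}.

\begin{lem}\label{lem:glue}
Let $s>0$ and $K\ge1$. Suppose that for every finite word $v$ over $D$ there are arbitrarily large $n$ for which one can find $L\ge1$ and a probability measure $\nu$ on $D^L$ with the following properties.
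\begin{enumerate}
\item[(i)] The words with a given prefix $w$ have total mass at most $Kb^{-s|w|}$, and each word of length $L$ has mass at most $b^{-sL}$.
\item[(ii)] If $w\in D^L$ has positive mass, then every number whose expansion begins with $vw$ is at distance less than $\psi(n)$ from $t^{-n}\Z$.
\end{enumerate}
Then $\dimH(W_t(\psi)\cap C(b,D))\ge s$.
\end{lem}

\begin{proof}
Begin with the empty word. At stage $k$, append to the current word $v$ a random word whose law is given by the hypothesis for $v$ and some $n\ge k$. This produces a random point of $W_t(\psi)\cap C(b,D)$. By (i), each prefix $w$ has probability at most $Kb^{-s|w|}$. The mass distribution principle completes the proof.
\end{proof}

\section{Stationary digit sequences}\label{sec:erg}

\begin{prop}\label{prop:erg}
If the process $(a_i,y_i)$ is ergodic and $f>0$, then $e=\log B$. Consequently, every ergodic process satisfies $f=(h-\log B)^+$.
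\end{prop}

We first show that the rate $e$ is attained after almost every past. Let $\Phi_J$ be the entropy of the conditional law of $\cl S_J$ given $\cF_0$. It is a random variable.

\begin{lem}\label{lem:unif}
For an ergodic process, $\E(e-\Phi_J/J)^+\to0$ as $J\to\infty$.
\end{lem}

\begin{proof}
Fix $r$. The class $\cl S_i$ is $\cF_i$-measurable, and the conditional law of $\cl S_{i+r}$ given $\cF_i$ has entropy $\Phi_r\circ T^i$. The chain rule, averaged over the alignments of blocks of length $r$, gives
\[
\Phi_J\ge\frac1r\,\E\Big(\sum_{i=0}^{J-r}\Phi_r\circ T^i\,\Big|\,\cF_0\Big).
\]
After division by $J$, the right side tends to $\E\Phi_r/r$ in $L^1$ by the ergodic theorem. Finally, $\E\Phi_r/r\to e$ by \eqref{eq:past}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
We use induction on the number of prime divisors of $B$. The case $B=1$ is trivial, so let $B>1$. For a probability measure $\zeta$ on $\Z_B$, write $H_J(\zeta)$ for the entropy of its reduction modulo $B^J$.

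Let $N$ be large, and put $M=\kappa N$ and $X=\sum_{-N\le i<0}a_ib^i$. Let $\cG_k$ be generated by $\cl X_k$, $\cl S_k$ and $\cA$. Given $\cG_k$, each of $X$ and $S$ lies in a known coset of $b^k\Z_B$. Translate these cosets to $b^k\Z_B$ and divide by $b^k$. The conditional laws of $X$ and $S$ then become probability measures $\xi$ and $\zeta$ on $\Z_B$. Taking $k$ uniformly at random in $[0,M)$, we obtain a random pair $(\xi,\zeta)$. We claim that for fixed $J$, as $N\to\infty$,
\begin{align}
\E H_1(\xi)&\ge f/\kappa-o(1),\label{eq:a}\\
\E H_J(\zeta)&=Je+o(1),\label{eq:b}\\
\E H_J(\xi*\zeta)&\le Je+o(1).\label{eq:c}
\end{align}

The class $\cl X_M$ determines $a_{[-N,0)}$. So by the chain rule and \eqref{eq:past},
\[
\sum_{k<M}H(\cl X_{k+1}\mid\cG_k)\ge H(a_{[-N,0)}\mid\cl X_0,\cl S_M,\cA)\ge fN-o(N).
\]
This is \eqref{eq:a}. Next, $H(\cl S_{k+J}\mid\cG_k)$ lies between $H(\cl S_{k+J}\mid\cl S_k,\cF_0)$ and $H(\cl S_{k+J}\mid\cl S_k,\cA)$. When summed over $k<M$, both telescope to $JMe+o(N)$. This is \eqref{eq:b}.

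Since $b^N(X+S)=S\circ T^{-N}$, the same telescoping gives
\[
\sum_{k<M}H(\cl{X+S}_{k+J}\mid\cG_k)\le JMe+o(N).
\]
Put $I_k=I(\cl X_k;\cl S_k\mid\cA)$. By the chain rule and \eqref{eq:past},
\[
\sum_{k<M}I(\cl X_{k+J};\cl S_{k+J}\mid\cG_k)\le\sum_{k<M}(I_{k+J}-I_k)\le JI_{M+J}=o(N).
\]
By Pinsker's inequality, the conditional joint law of $\cl X_{k+J}$ and $\cl S_{k+J}$ is therefore within $o(1)$ of the product of its marginals, on average and in total variation. Entropy is uniformly continuous on the measures on $B^J$ points, so \eqref{eq:c} follows.

Now let $B'$ be any unitary divisor of $B$, and use primes for the quantities associated with $B'$. We have $\cG_k\subseteq\cF_k$, so concavity gives $H'_J(\zeta)\ge\E(\Phi'_J\circ T^k\mid\cG_k)$. By Jensen's inequality,
\begin{equation}\label{eq:d}
\E\big(e'-H'_J(\zeta)/J\big)^+\le\E(e'-\Phi'_J/J)^+.
\end{equation}
The right side does not depend on $N$, and it tends to $0$ as $J\to\infty$ by Lemma \ref{lem:unif}.

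The space of probability measures on $\Z_B$ is compact, and each $H_J$ is continuous. From now on, let $(\xi,\zeta)$ denote a limit in distribution along some sequence $N\to\infty$. It satisfies \eqref{eq:a}--\eqref{eq:d} for all $J$, without error terms. By \eqref{eq:b} and the case $B'=B$ of \eqref{eq:d},
\begin{equation}\label{eq:e}
H_J(\zeta)/J\to e\quad\text{in }L^1.
\end{equation}

Convolution does not decrease entropy, so \eqref{eq:b} and \eqref{eq:c} imply that almost surely $H_J(\xi*\zeta)=H_J(\zeta)$ for all $J$. By strict concavity, $\zeta$ is invariant under translation by the difference of any two points in the support of $\xi$. By \eqref{eq:a}, with positive probability $\xi$ is not a point mass. The stabilizer of $\zeta$ is then a non-zero closed subgroup of $\Z_B$. It is an ideal, since $\Z$ is dense in $\Z_B$. Hence there are a prime $q\mid B$ and an integer $r\ge0$ such that, with positive probability, $\zeta$ is invariant under $q^r\Z_q$.

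Take $B'=B/q^{v_q(B)}$. On this event,
\[
H_J(\zeta)\ge H'_J(\zeta)+J\log(B/B')-r\log q.
\]
Divide by $J$ and use \eqref{eq:d} and \eqref{eq:e} to obtain $e\ge e'+\log(B/B')$. Since $f'\ge f>0$, the induction hypothesis gives $e'=\log B'$. Thus $e=\log B$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sec:count}

The theorem is trivial for $B=1$, so we assume $B>1$.

\subsection{The upper bound}
For each $n$, choose $z$ maximizing $Z_n(z)$, and take a uniformly random word among those counted. Pass to a limit process along a sequence on which $n^{-1}\log\max_zZ_n(z)$ tends to its upper limit $\sigma$. Lemma \ref{lem:local} gives $f\ge\sigma$. Almost every ergodic component has $h\le\log\#D$, so Proposition \ref{prop:erg} gives $f\le(\log\#D-\log B)^+$. This proves part (i).

\subsection{The lower bound in most residue classes}
From now on, $D$ is rich modulo $B$. In particular $\#D>B$ and every path can be prolonged, so $Z_k(z)$ is positive and non-decreasing in $k$.

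\begin{lem}\label{lem:most}
For every $\epsilon>0$, the proportion of classes $z$ modulo $B^n$ with $\log Z_n(z)<n(\log(\#D/B)-\epsilon)$ tends to $0$.
\end{lem}

\begin{proof}
By part (i), it suffices to show that the mean of $\log Z_n$ is at least $n\log(\#D/B)-o(n)$. We construct a random word of nearly maximal entropy whose residue class is exactly uniform.

Let $c(a)$ be the number of digits of $D$ congruent to $a$ modulo $B$. After passing to base $b^l$ for a large $l$, we may assume that
\begin{equation}\label{eq:eight}
\#D\ge8B,\quad\text{and $c\ge8$ on at least two thirds of the classes.}
\end{equation}
To see the second assertion, take a complete residue system $D_0\subseteq D$. The words in $D_0^l$ represent each class modulo $B^l$ once. The value of $Z_l$ on the class of such a word exceeds the number of its non-exceptional digits, since another path branches off at each of them.

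\emph{Step 1: the construction.} We define random pairs $(a_k,\phi_k)\in D\times\{0,1\}$ recursively. Put
\[
S_k=\sum_{i<k}a_ib^i,\qquad Y_k=\cl{S_k}_k,\qquad \cO_k=(Y_k,\phi_0,\dots,\phi_{k-1}).
\]
Let $\pi_k$ be the conditional law of $\cl{S_k}_{k+1}$ given $\cO_k$. It is a measure on the $B$ classes modulo $B^{k+1}$ that lie above $Y_k$. Let $\pi'_k$ be its convolution with the uniform measure on $b^kD$, and put
\[
\rho_k=\frac1{B\max\pi_k}\le1,\qquad r_k=\frac1B-\rho_k\pi'_k.
\]
The function $r_k$ on these $B$ classes takes values in $[0,1/B]$ and has sum $1-\rho_k$. Given all the earlier pairs, let
\[
(a_k,\phi_k)=\begin{cases}(a,1)&\text{with probability }\rho_k/\#D,\\ (a,0)&\text{with probability }r_k(S_k+ab^k)/c(a),\end{cases}\qquad a\in D.
\]
These probabilities sum to $1$ because $D$ meets every class. The conditional law of $Y_{k+1}$ given $\cO_k$ is $\rho_k\pi'_k+r_k=1/B$. Hence $Y_n$ is uniform modulo $B^n$.

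Each of the displayed probabilities is at most $1/B$. By \eqref{eq:eight}, they are at most $1/(8B)$ outside a set of total mass at most $1/3$. So, given any past,
\begin{equation}\label{eq:four}
\text{the law of $(a_k,\phi_k)$ has entropy at least $\log(4B)$.}
\end{equation}

\emph{Step 2: localization.} The probability of a history $(a_i,\phi_i)_{i<k}$ is a function of $\cO_k$ times $\prod_{i<k}c(a_i)^{\phi_i-1}$. Fix $L\le k$, and condition on $\cO_k$ and $a_{[0,k-L)}$. The word $a_{[k-L,k)}$ then ranges over the words representing one class modulo $B^L$, with probabilities proportional to $\prod_{k-L\le i<k}c(a_i)^{\phi_i-1}$. This law depends only on that class and on $\phi_{[k-L,k)}$. Let $\Psi_L$ be the entropy, under this law, of the class of the word modulo $B^{L+1}$. We regard $\Psi_L$ as a fixed function of $L$ consecutive pairs. Conditioning decreases entropy, so
\[
\E H(\pi_k)\ge\E\,\Psi_L\big((a_i,\phi_i)_{k-L\le i<k}\big).
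\]

Let $\mu$ be the law of a limit process of $(a_i,\phi_i)$, taken along a sequence on which $n^{-1}\sum_{k<n}\E H(\pi_k)$ tends to its lower limit. The conditional law just described does not depend on $k$, so it persists under $\mu$. Therefore, for every $L$,
\begin{equation}\label{eq:carry}
\liminf_{n\to\infty}\frac1n\sum_{k<n}\E H(\pi_k)\ge U_L(\mu):=H_\mu\big(\cl{S_L}_{L+1}\mid\cl{S_L}_L,\phi_{[0,L)}\big).
\end{equation}

\emph{Step 3: $\sup_LU_L(\mu)=\log B$.} By concavity and continuity, \eqref{eq:four} holds under $\mu$ given any finite past. By martingale convergence, it holds almost surely given the infinite past. Invariant events are measurable with respect to the past, up to null sets. So almost every ergodic component $\mu'$ of $\mu$ has entropy rate at least $\log(4B)$.

Fix such a $\mu'$ and a number $0<\delta<\log2/\log b$. Adjoin an independent i.i.d.\ sequence $\chi_i\in\{0,1\}$ of mean $\delta$, and put $y_i=(\phi_i,\chi_i,\chi_ia_i)$. Thus $y_i$ reveals the digit $a_i$ with probability $\delta$. The joint process is ergodic, and relative to the $y_i$ it has
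\[
h\ge\log(4B)-\log2-\delta\log b>\log B.
\]
So $f>0$, and Proposition \ref{prop:erg} shows that the Ces\`aro means of $H(\cl S_{L+1}\mid\cl S_L,\cA)$ tend to $\log B$. When $\chi_L=1$, the classes $\cl S_{L+1}$ and $\cl{S_L}_{L+1}$ differ by a known amount. Hence
\[
H(\cl S_{L+1}\mid\cl S_L,\cA)\le(1-\delta)\log B+\delta\,U_L(\mu').
\]
As $U_L\le\log B$, the Ces\`aro means of $U_L(\mu')$ tend to $\log B$. By concavity of conditional entropy and dominated convergence, so do those of $U_L(\mu)$.

\emph{Step 4: conclusion.} By \eqref{eq:carry}, the measure $\pi_k$ is close to uniform with high probability for most $k$. Hence $\sum_{k<n}\E\rho_k=n-o(n)$. Since $\PP(\phi_k=1)=\E\rho_k$, we get $H(\phi_{[0,n)})=o(n)$. Given the past, the pair $(a_k,\phi_k)$ has entropy at least $\rho_k\log\#D$. It follows that $H(a_{[0,n)})\ge n\log\#D-o(n)$, and so
\[
\E\log Z_n(Y_n)\ge H(a_{[0,n)}\mid Y_n)\ge n\log(\#D/B)-o(n).
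\]
The left side is the mean of $\log Z_n$, because $Y_n$ is uniform.
\end{proof}

\subsection{The lower bound in a prescribed residue class}
We run a random path from $z$, and show that it seldom visits the classes excluded by Lemma \ref{lem:most}.

If there is an exceptional digit $a_*$, let $\dep(z)$ be the supremum of the $k\ge0$ with $z\equiv a_*/(1-b)\pmod{B^k}$. Otherwise put $\dep(z)=0$ for all $z$. From a point of positive depth there is exactly one step, and it lowers the depth by one. From a point of depth $0$ there are at least two steps. By \eqref{eq:sep}, one of them leads to a point of depth less than $\kappa$. So there are at least three paths of $l_0=\kappa+1$ steps from every point of depth $0$.

Take $l\ge(\kappa+1)l_0$. Let $V$ be the open and closed set of points of depth less than $\kappa l$. For $z\in V$, let $N(z)$ be the number of paths of $l$ steps from $z$ that end in $V$. By \eqref{eq:sep}, $N(z)\ge Z_l(z)-1$. There are three cases.
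\begin{itemize}
\item If $\dep(z)\ge l$, the only path lowers the depth by $l$, and $N(z)=1$.
\item If $\dep(z)\le l-l_0$, then $Z_l(z)\ge3$ and $N(z)\ge2$.
\item Otherwise there are at least two paths, and their ends are distinct modulo $B^{\kappa l_0}$. Either all of them end in $V$, so that $N(z)\ge2$, or those ending in $V$ end at depth less than $\kappa l_0\le l-l_0$.
\end{itemize}
In all cases $1\le N\le Z_l\le2N$.

Pass to base $b^l$. Along any path that stays in $V$, the three cases show that $N\ge2$ at least once in every $\kappa+2$ consecutive steps. Starting from a point $z$ of depth $0$, choose each step uniformly among those leading into $V$. Let $a_0,a_1,\ldots\in D_l$ be the digits used. The position after $k$ steps is $S\circ T^k$, so
\[
\log Z_{ln}(z)\ge H(a_{[0,n)})=\sum_{k<n}\E\log N(S\circ T^k).
\]
Let $\sigma$ be the lower limit of $\inf_zH(a_{[0,n)})/n$, where $z$ ranges over the points of depth $0$. Take a limit process along a sequence of pairs $(n,z)$ attaining $\sigma$. It stays in $V$ almost surely. Since $N$ is locally constant, it satisfies $\E\log N(S)=\sigma$. Also $f\ge\sigma$ by Lemma \ref{lem:local}.

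On the other hand, $\cl S_n$ and $a_{[0,k)}$ determine the set of $N(S\circ T^k)$ possible values of $a_k$, for all but boundedly many $k<n$. Hence $f\le\E\log N(S)$ on almost every ergodic component. Comparing averages, we see that equality holds on almost every component. In particular, these components have $f\ge\log2/(\kappa+2)>0$. By Proposition \ref{prop:erg}, the limit process has $h=l\log B+\sigma$. Writing $Y$ for the class of $a_0$ modulo $B^l$, we find
\[
l\log B+\sigma\le H(a_0)\le H(Y)+\E\log Z_l(Y)\le H(Y)+\sigma+\log2.
\]
Thus $H(Y)\ge l\log B-\log2$.

Fix $0<\epsilon<\log(\#D/B)$. By Lemma \ref{lem:most}, the set $E$ of classes with $\log Z_l<l(\log(\#D/B)-\epsilon)$ has density at most $\eta_l$, where $0<\eta_l\to0$. Since
\[
H(Y)\le\log2+l\log B-\PP(Y\in E)\log(1/\eta_l),
\]
we have $\PP(Y\in E)\to0$ as $l\to\infty$. Therefore, for large $l$,
\[
\sigma\ge\E\log Z_l(Y)-\log2\ge l(\log(\#D/B)-2\epsilon).
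\]
As $\epsilon$ is arbitrary and $Z_k$ is non-decreasing in $k$, part (ii) follows. \qed

\section{Rational points near the missing digit set}\label{sec:rat}

Assume \eqref{eq:standing}. Fix $\lambda>0$ and write
\[
\theta=\lambda\tau,\qquad\Delta=\Delta(\lambda),\qquad G(u)=\int_0^ug,\qquad\Lambda(u)=\int_0^u(g+\gamma-1)^+.
\]
Let $n_0$ be a common denominator of the numbers $\alpha(q)$. In this section $n$ tends to infinity through multiples of $n_0$, and $m=\lfloor\theta n\rfloor$. Put
\[
Q_j=\frac{t^n}{\gcd(t^n,b^j)}=b^{\,n(\tau-G(j/n))}.
\]
A \emph{chain} is a sequence $(x_j,\dots,x_m)$ with $x_i\in Q_i^{-1}\Z$ for all $i$, and $bx_{i-1}-x_i\in D$ for $j<i\le m$.

Let $\Gamma_n$ be the set of $x\in[0,1)\cap t^{-n}\Z$ whose first $m$ digits, in the terminating base $b$ expansion, belong to $D$. The map $x\mapsto(\{b^ix\})_{0\le i\le m}$, where braces denote fractional parts, identifies $\Gamma_n$ with the chains $(x_0,\dots,x_m)$ having $x_m\in[0,1)$.

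\begin{lem}\label{lem:upper}
Uniformly for $0\le j\le m$, the number of chains $(x_j,\dots,x_m)$ with $x_m\in[-1,2]$ is at most $b^{\,m\Delta-n\Lambda(j/n)+o(n)}$.
\end{lem}

\begin{proof}
Let $x_i\in Q_i^{-1}\Z$ and $d\in D$. A prime dividing $B(i/n)$ divides neither $Q_i$ nor $Q_{i-1}$. Every other prime $q\mid b$ satisfies $v_q(Q_{i-1})=v_q(bQ_i)$. So $x_{i-1}=(x_i+d)/b$ lies in $Q_{i-1}^{-1}\Z$ if and only if $d\equiv-x_i$ modulo $B(i/n)$. In other words, the passage from $-x_i$ to $-x_{i-1}$ is exactly a step for the modulus $B(i/n)$.

There are $O(Q_m)$ choices for $x_m$. The indices $j<i\le m$ split into boundedly many intervals on which $B(i/n)$ is constant. Applying Theorem \ref{thm:count}(i) to each interval bounds the number of chains by
\[
Q_m\,b^{\,n(\Lambda(\theta)-\Lambda(j/n))+o(n)}.
\]
This is the required bound, because $\theta\Delta=\Lambda(\theta)+\tau-G(\theta)$.
\end{proof}

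For the rest of this section, assume that $\lambda>1$ and $\Delta>0$. Assume also that (A) or (B) of Theorem \ref{thm:main} holds with $\lambda$ in place of $\lambda_\psi$, and that in case (A) the non-exceptional digit is $0$. In case (B) we have $g>1-\gamma$ on $(0,\alpha_2]$, and so
\begin{equation}\label{eq:B}
\Lambda(u)=G(u)-(1-\gamma)u\quad(u\le\alpha_2),\qquad\Delta=\gamma-\frac{\theta-\tau}{\theta}.
\end{equation}

For $x\in\Gamma_n$, let $b^{-R_j(x)}$ be the proportion of the points of $\Gamma_n$ that share the first $j$ digits of $x$.

\begin{lem}\label{lem:spread}
We have $\#\Gamma_n=b^{\,m\Delta+o(n)}$. Moreover, $R_j(x)\ge\Delta j-o(n)$ uniformly for $x\in\Gamma_n$ and $0\le j\le m$.
\end{lem}

\begin{proof}
We build chains from $x_m$ towards $x_0$. In case (A), take $x_m=0$ and use the digit $0$ as long as $B(i/n)\ge\#D$. This leaves us at the point $0$, which is not in an exceptional class modulo $B_D$. In case (B), at least $Q_m/3$ of the points $x_m\in[0,1)\cap Q_m^{-1}\Z$ have $-x_m$ outside the exceptional class modulo $B(m/n)$, if there is one. In both cases, each later modulus properly divides one for which $D$ is rich, so all its classes contain at least two digits. Theorem \ref{thm:count}(ii) therefore applies on each remaining interval of indices. Together with Lemma \ref{lem:upper}, this gives the first assertion.

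Put $u=j/n$. A point $x$ is determined by its first $j$ digits and $x_j$. So Lemma \ref{lem:upper} gives $R_j\ge n\Lambda(u)-o(n)$. In case (A), concavity gives $\Lambda(u)\ge u\Lambda(\theta)/\theta=u\Delta$, as required.

Consider case (B). At most one point of $\Gamma_n$ has a given prefix of length $\lceil\tau n\rceil$. This proves the assertion for $u\ge\tau$. For $u<\tau$, it shows that $O(b^{\gamma(\tau-u)n})$ points have a given prefix of length $j$. By \eqref{eq:B},
\begin{equation}\label{eq:first}
R_j/n\ge\gamma u-(1-\gamma)(\theta-\tau)-o(1).
\end{equation}

We need a second estimate. Put
\[
\beta=\frac{\alpha_2-\tau}{\tau-\alpha_1},\qquad u'=u+\beta(u-\alpha_1)^+,
\]
and suppose that $u'-u\le\theta-\tau$, so that $u'\le\theta$. The function $G$ is concave, is the identity on $[0,\alpha_1]$, and has $G(\alpha_2)=\tau$. Hence $G(u')\ge u$. Let $i=\lfloor u'n\rfloor$. Two points of $\Gamma_n$ with the same $x_i$ differ by a multiple of $1/\gcd(t^n,b^i)=b^{-nG(i/n)}$. So $O(b^{n(G(u')-u)})$ points have a given prefix of length $j$ and a given $x_i$. Counting the possible $x_i$ by Lemma \ref{lem:upper}, we get $R_j/n\ge u-(1-\gamma)u'-o(1)$. Combined with \eqref{eq:first}, this shows that for all $u<\tau$,
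\[
R_j/n\ge\gamma u-(1-\gamma)\min\{\theta-\tau,\ \beta(u-\alpha_1)^+\}-o(1).
\]
By \eqref{eq:B}, it remains to check that
\begin{equation}\label{eq:check}
(1-\gamma)\min\{\theta-\tau,\ \beta(u-\alpha_1)^+\}\le u\,(1-\tau/\theta).
\end{equation}

Since $u<\tau$, we have $\beta(u-\alpha_1)^+\le u(\lambda_0-1)$. So the second inequality in \eqref{eq:cond} implies \eqref{eq:check}. Suppose instead that $\alpha_1\ge(1-\gamma)\tau$. If $u\ge(1-\gamma)\theta$, the first term of the minimum gives \eqref{eq:check}. If $u<(1-\gamma)\theta$, then $(u-\alpha_1)^+\le u(1-\tau/\theta)$. Moreover $(1-\gamma)\beta\le1$, because
\[
\tau-\alpha_1=\int_{\alpha_1}^{\alpha_2}g\ge(1-\gamma)(\alpha_2-\alpha_1)\ge(1-\gamma)(\alpha_2-\tau).
\]
So the second term of the minimum gives \eqref{eq:check}.
\end{proof}

\begin{lem}\label{lem:equi}
Let $\epsilon>0$ be smaller than $\theta$ and than every positive $\alpha(q)$, and put $J=\lfloor\epsilon n\rfloor$. Choose $x\in\Gamma_n$ and $j\in[0,J)$ uniformly and independently. For each fixed $N$, the law of the digits of $x$ in positions $j-N+1,\dots,j$ tends to the uniform law on $D^N$.
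\end{lem}

\begin{proof}
The modulus is $B=B(\epsilon)$ at all the indices $1\le i\le J$, and $B<\#D$ under our assumptions. Let $a_0,\dots,a_{J-1}$ be the first $J$ digits of $x$ in reverse order. Their class $\cl S_J$ is that of $-x_J$. By Lemmas \ref{lem:upper} and \ref{lem:spread},
\[
H(a_{[0,J)}\mid\cl S_J)\ge H(x)-H(x_J)\ge J\log(\#D/B)-o(J).
\]
So every limit process has $f\ge\log(\#D/B)$ by Lemma \ref{lem:local}. Proposition \ref{prop:erg}, applied to the ergodic components, forces $h=\log\#D$. The only stationary process on $D$ with this entropy is the uniform i.i.d.\ process.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The upper bound}
Let $0<\lambda<\lambda_\psi$, and use the notation of Section \ref{sec:rat}. Suppose that $y=\sum d_jb^{-j}$ has all $d_j\in D$ and is within $\psi(n')$ of a point $x\in t^{-n'}\Z$. Let $n$ be the least multiple of $n_0$ with $n\ge n'$. If $n'$ is large, then $\psi(n')\le b^{-m}$. So the numbers
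\[
x_i=b^i\Big(x-\sum_{j\le i}d_jb^{-j}\Big),\qquad0\le i\le m,
\]
form a chain with $x_m\in[-1,2]$. The chain determines $d_1,\dots,d_m$. By Lemma \ref{lem:upper}, all such $y$ are covered by $b^{\,m\Delta+o(n)}$ intervals of length $b^{-m}$. Summing over $n'$ shows that the dimension is at most $\Delta(\lambda)$. Now let $\lambda\to\lambda_\psi$ and use the continuity of $\Delta$.

\subsection{The lower bound}
We may assume $\Delta(\lambda_\psi)>0$. In case (A), the symmetry $x\mapsto1-x$ lets us assume that the non-exceptional digit is $0$. Fix $0<s<\Delta(\lambda_\psi)$. Choose $\lambda>\lambda_\psi$ so close to $\lambda_\psi$ that $s<\Delta=\Delta(\lambda)$ and that the same case, (A) or (B), holds for $\lambda$. Note that $\Delta\le\gamma$. Take $\epsilon<(\lambda-\lambda_\psi)\tau$, $J$ and the random pair $(x,j)$ as in Lemma \ref{lem:equi}.

There are arbitrarily large $n'$ with
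\begin{equation}\label{eq:psi}
\psi(n')>b^{J-m},
\end{equation}
where $n$ is the largest multiple of $n_0$ with $n\le n'$. We verify the hypothesis of Lemma \ref{lem:glue} for these $n'$.

We first remove the error term in Lemma \ref{lem:spread}, by the argument of Pliss's lemma. Call $(x,j)$ \emph{good} if
\[
R_i(x)-R_j(x)\ge s(i-j)\quad\text{for all }j\le i\le m.
\]
Put $F_j=\min_{j\le i\le m}(R_i-si)$. Then $F_0\le0$, and $F_J\ge(\Delta-s)J-o(n)$ by Lemma \ref{lem:spread}. The increment $F_{j+1}-F_j$ is zero unless $(x,j)$ is good, in which case it is at most $R_{j+1}-R_j$. Also $\E(R_{j+1}-R_j)^2\le b$, since $p(\log_bp)^2\le1$ for $0<p\le1$. The Cauchy--Schwarz inequality now gives, for large $n$,
\[
\PP\big((x,j)\text{ is good}\big)\ge\eta:=\frac{(\Delta-s)^2}{2b}.
\]

Fix a word $v$ over $D$, and put $p=(\#D)^{-|v|}$. Let $E_i$ be the event that $v$ occurs in the expansion of $x$ and ends at position $j-i$. By Lemma \ref{lem:equi} and the law of large numbers, we can fix $N$ such that, for large $n$,
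\[
\E\Big|\frac1N\sum_{i<N}\mathbf 1_{E_i}-p\Big|\le\frac{\eta p}2.
\]
So for some $i<N$, the event $E$ that $E_i$ holds and $(x,j)$ is good has probability at least $\eta p/2$.

Condition on $E$. Let $\omega$ be the random sequence formed by the digits of $x$ in positions $j-i+1,\dots,m$, followed by independent uniform digits from $D$. Let $w$ be a word. If $|w|\le i$, then Lemma \ref{lem:equi} gives, for large $n$,
\[
\PP(\omega\text{ begins with }w\mid E)\le\frac{2p\,(\#D)^{-|w|}}{\eta p/2}\le\frac4\eta\,b^{-s|w|}.
\]
The last bound also holds when $|w|>i$. Indeed, fix $j$ and the first $j$ digits of $x$. The conditional probability that $(x,j)$ is good and that the next $r\le m-j$ digits form a given word is at most $b^{-sr}$. Each appended digit contributes a further factor $1/\#D\le b^{-s}$.

Let $\nu$ be the law of the first $L$ digits of $\omega$. Since $s<\gamma$, we can choose $L\ge m$ so large that each word has mass at most $b^{-sL}$. Then (i) of Lemma \ref{lem:glue} holds with $K=4/\eta$, which does not depend on $v$.

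If $\nu(w)>0$, then $vw$ agrees in its first $m-J$ digits with $\{b^kx\}$ for some $x\in\Gamma_n$ and some $0\le k<J$. This number belongs to $t^{-n}\Z\subseteq t^{-n'}\Z$, so (ii) follows from \eqref{eq:psi}. Lemma \ref{lem:glue} shows that the dimension is at least $s$. Letting $s\to\Delta(\lambda_\psi)$ completes the proof. \qed

\section{Further discussion}\label{sec:further}

\subsection{Other digit sets}
Some hypothesis on $D$ is needed for equality in Theorem \ref{thm:main}. For $b=6$, $B=3$ and $D=\{0,1,4,5\}$, which is the example in \cite{LVW}, we have $Z_k(0)=1$ although $\#D>B$. For these $b$ and $B$, the solutions considered in \cite{LVW} number $Z_k(0)+Z_k(-1)$. Theorem \ref{thm:count} shows that this is subexponential when $\#D\le3$, and is $(5/3)^{k+o(k)}$ when $\#D=5$. When $\#D=4$, it gives only the upper bound $(4/3)^{k+o(k)}$. A lower bound would have to rule out that the paths from a given rational point eventually stop branching. This resembles Mahler's problem on the powers of $3/2$ \cite{Mahler68}.

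\subsection{Slow approximation}
For $1<\lambda_\psi<\lambda_0$, we have not determined the dimension when $D$ is not rich modulo $B(\alpha_2)$, or when \eqref{eq:cond} fails. Condition \eqref{eq:cond} is used only in \eqref{eq:check}, and the count of $\Gamma_n$ holds without it. We expect that it can be dropped from case (B).

\subsection{Coprime bases}
If $b$ and $t$ are coprime, the denominators $Q_j$ are all equal, and the reduction in Section \ref{sec:rat} gives nothing. For dyadic approximation in the middle-third Cantor set, Chow and Yu \cite{CY} have proved Velani's zero-one law for the Cantor measure. The full dimension conjecture of \cite{BD} is beyond the present method.

\end{document}
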